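# THE FIRST-ORDER UNIVALENCE CRITERIA OF THE DISC AND THE HALF-PLANE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Let $R$ be any hyperbolic plane domain and $\varphi$ a universal covering map of the unit disc onto $R$. We prove (Theorem A and its corollary) that the condition $f'(D)\subset R$ implies univalence on a disc or half-plane $D$ if and only if the functions $\int_0^z\varphi(w)(1-\sigma w)^{-2}dw$, $|\sigma|=1$, are univalent. The same functions yield all difference quotients that are possible under this condition. We then characterize the sharp criteria among those with $R$ bounded away from $0$ and $\infty$ (Theorem B), find the best lower Lipschitz bound for functions with $m<|f'|<M$ (Theorem C), and disprove a conjecture of Gevirtz on the first-order Becker criterion (Theorem D).

## 1. Introduction.

A domain $R\subset\mathbb C$ is a *domain of univalence* for $D$ if every analytic $f$ with $f'(D)\subset R$ is univalent. The inclusion is then called a *first-order univalence criterion*. Our purpose is to characterize these criteria when $D$ is a disc or a half-plane. We write $\mathbb H$ for the upper half-plane and put

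$$\Delta(a,r)=\{z:|z-a|<r\},\quad \Delta=\Delta(0,1),\quad R(m,M)=\{z:m<|z|<M\}.$$

Let $f[a,b]=(f(b)-f(a))/(b-a)$, with $f[a,a]=f'(a)$, and, as in [G3], let

$$E(D,R)=\{f[a,b]:f'(D)\subset R,\ a,b\in D\}.$$

Thus $R$ is a domain of univalence for $D$ exactly when $0\notin E(D,R)$.

For convex $D$ and $R$ one has $E(D,R)=R$, which is the Noshiro–Warschawski theorem. John [J] considered annuli, and Gevirtz developed a general theory. He found sharp criteria, and the sets $E(D,R)$, for certain thin domains $R$ [G2], [G3], and he studied sharpness for star-shaped ring domains [G4]. For annuli he showed that it suffices to test functions for which $|f'|$ has a bounded, but undetermined, number of jumps on the boundary [G5]. We show that for every $R$ a single explicit one-parameter family suffices.

For $\varphi$ analytic in $\Delta$ and $|\sigma|\le1$, let

(1) $$F_\sigma(z)=\int_0^z\frac{\varphi(w)\,dw}{(1-\sigma w)^2},\qquad Q(\alpha,\beta,\sigma)=(1-\sigma\alpha)(1-\sigma\beta)F_\sigma[\alpha,\beta].$$

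**Theorem A.** *Let $\varphi$ be analytic in $\Delta$, and suppose that $F_\sigma$ is univalent in $\Delta$ whenever $|\sigma|=1$. If $D$ is a disc or a half-plane and $\omega:D\to\Delta$ is analytic, then the primitives of $\varphi\circ\omega$ are univalent in $D$.*

The hypothesis is just the conclusion in the special case where $\omega$ is a Möbius map of $\mathbb H$ onto $\Delta$.

**Corollary.** *Let $\varphi:\Delta\to R$ be a universal covering map and let $D$ be a disc or a half-plane. Then*
$$E(D,R)=\{Q(\alpha,\beta,\sigma):\alpha,\beta\in\Delta,\ |\sigma|=1\}.$$
*In particular, $R$ is a domain of univalence for $D$ if and only if all the $F_\sigma$, $|\sigma|=1$, are univalent.*

Nothing is assumed about the size, connectivity or boundary of $R$. Since discs and half-planes behave alike, we henceforth write $E(R)$ and omit the words "for $D$". Together with the corollary to Theorem A of [G6], our result gives a dichotomy. If all the $F_\sigma$ are univalent, so is every $f$ with $f'(D)\subset R$. If one of them is not, there is such an $f$ whose infinitely assumed values form a set of dimension 1 near every point of $f(\partial D)$.

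Following [G4], a domain of univalence $R$ is *strongly sharp* if no larger domain is a domain of univalence, and *weakly sharp* if no $\epsilon$-neighborhood of $R$ is one.

**Theorem B.** *Let $R\subset R(m,M)$, $0<m<M<\infty$, be a domain of univalence with covering map $\varphi$. The following are equivalent.*

(a) *$R$ is strongly sharp.*

(b) *$0\in\partial E(R)$.*

(c) *Some $F_\sigma$, $|\sigma|=1$, takes the same value at two distinct points of $\partial\Delta\setminus\{\bar\sigma\}$.*

*If $R$ is the interior of its closure, these conditions are also equivalent to weak sharpness.*

That weak sharpness implies strong sharpness was known for analytically bounded, strictly star-shaped rings [G4, Theorem 6].

For annuli the corollary can be made fully explicit. Consider the equation

(2) $$\int_0^\theta\coth\Big(\frac t{2\lambda}\Big)\sin t\,dt=\pi\lambda .$$

For $\theta=\pi/2$ the left side divided by $\lambda$ decreases strictly from $\infty$ to a limit less than $\pi$, so there is a unique root $\lambda_0\approx0.628$. For $0<\lambda\le\lambda_0$ there is a unique solution $\theta\in(0,\pi/2]$.

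**Theorem C.** *Let $M/m=e^{\pi\lambda}$. If $\lambda\le\lambda_0$, then $E(R(m,M))=R(M\cos\theta,M)$, with $\theta$ given by (2). If $\lambda>\lambda_0$, then $E(R(m,M))=\Delta(0,M)$.*

Sharp bounds for $M/m$ near 1 were obtained in [G3]. The case $\theta=\pi/2$ gives the John constant as $e^{\pi\lambda_0}\approx7.19$, in agreement with the value conjectured by Gevirtz (see [G1], [G5], [KS]).

In [G6, §4] it is conjectured that the range $R_B$ of the derivative of the Becker–Pommerenke extremal function is weakly but not strongly sharp. The second half of this conjecture is false.

**Theorem D.** *The domain of univalence $R_B$ is strongly sharp.*

As in [G4] and [G5], we vary an extremal function that identifies two boundary points. The new step is to use a variation built from the unknown function $\omega$ itself. Its first-order effect is expressed by the test functions $F_\sigma$, and a winding number then shows that one of them also has a double point.

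## 2. Proof of Theorem A.

### 2.1. Preliminary considerations.

We use three classical boundary theorems (see [P1], [P2]).

- *Lindelöf:* a bounded analytic function in a disc that has a limit along a curve ending at a boundary point has the same angular limit there.
- *Koebe:* a bounded analytic function in a disc that tends uniformly to a constant on a sequence of arcs with diameters bounded below is constant.
- *Julia–Carathéodory:* if $h$ is analytic in a disc, $\Re h>0$, and $h(z)=O(|z-\zeta|)$ at a boundary point $\zeta$, then $h'$ has a finite angular limit at $\zeta$.

We also use the bound $|g'(z)|\le M/\Im z$, valid when $|g|\le M$ in $\mathbb H$. The letters $C$ and $c$ denote positive constants which may change from line to line.

Let $p_\sigma(w)=i(1+\sigma w)/(1-\sigma w)$, so that

(3) $$p_\sigma(\beta)-p_\sigma(\alpha)=\frac{2i\sigma(\beta-\alpha)}{(1-\sigma\alpha)(1-\sigma\beta)}.$$

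For $|\sigma|=1$, $p_\sigma$ maps $\Delta$ conformally onto $\mathbb H$, and $2i\sigma F_\sigma\circ p_\sigma^{-1}$ is a primitive of $\varphi\circ p_\sigma^{-1}$. Its difference quotient at $p_\sigma(\alpha),p_\sigma(\beta)$ is $Q(\alpha,\beta,\sigma)$.

The first lemma is a zero count of the kind familiar from convolution theory [R].

**Lemma 1.** *Under the hypothesis of Theorem A, the function $\int_0^z\varphi(\rho w)(1-\sigma w)^{-2}dw$ is univalent in $\Delta$ for all $|\rho|\le1$, $|\sigma|\le1$. If $|\rho|<1=|\sigma|$, it is one-to-one on $\overline\Delta\setminus\{\bar\sigma\}$.*

**Proof.** Let $K(\alpha,\beta,\sigma,\rho)$ be its difference quotient at $\alpha,\beta\in\Delta$. For $|\rho|=|\sigma|=1$ we have $K=F_{\sigma\bar\rho}[\rho\alpha,\rho\beta]\ne0$. So for fixed $|\rho|=1$ the number of zeros of $K$ in $|\sigma|<1$ does not depend on $(\alpha,\beta)$. This number is zero, because $K(0,0,\sigma,\rho)=\varphi(0)\neq0$. Now fix $|\sigma|\le1$ and repeat the argument in the variable $\rho$. This proves the first assertion.

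Let $\alpha\ne\beta$ lie in $\overline\Delta\setminus\{\bar\sigma\}$. As a function of $\rho\in\Delta$, $K$ is a locally uniform limit of zero-free functions, and it is nonzero at $\rho=0$. Hurwitz's theorem gives the second assertion. ∎

Call $\varphi$ *admissible* if the primitives of $\varphi\circ\omega$ are univalent for every analytic $\omega:\mathbb H\to\Delta$.

**Lemma 2.** *Let $\varphi$ be admissible, let $g=\varphi\circ\omega$ with $\omega:\mathbb H\to\Delta$ analytic, and let $T$ be a Möbius map with no pole in $\mathbb H$. Then the primitives of $gT'$ are univalent in $\mathbb H$.*

**Proof.** The function $g\circ p_1$ is admissible, so it satisfies the hypothesis of Theorem A. Also, $(T\circ p_1)'$ is a constant multiple of $(1-\sigma w)^{-2}$ for some $|\sigma|\le1$. Apply Lemma 1 with $\rho=1$. ∎

**Lemma 3.** *Let $0<m\le|f_j'|\le M$ in $\mathbb H$ and $f_j[a_j,b_j]\to0$. Then there are affine automorphisms $T_j$ of $\mathbb H$ such that a subsequence of $f_j'\circ T_j$ converges locally uniformly to a nonconstant $g$ with $\int_a^bg\,dz=0$ for some distinct finite $a,b\in\overline{\mathbb H}$. If the primitives of $g$ are univalent, we may take $a=-1$, $b=1$.*

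**Proof.** Normalize so that $|a_j-b_j|=1$ and $\Re a_j=0$. If $\Im a_j\to\infty$ along a subsequence, the bound on $f_j''$ gives $f_j[a_j,b_j]-f_j'(a_j)\to0$, which is impossible. So we may assume that $a_j\to a$ and $b_j\to b$. The $f_j$ are $M$-Lipschitz, and after adding constants a subsequence converges locally uniformly on $\overline{\mathbb H}$ to some $f$ with $f(a)=f(b)$. Since $|f'|\ge m$, the function $g=f'$ is nonconstant.

A univalent $f$ cannot take the same value at an interior point and at another point of $\overline{\mathbb H}$. In that case, therefore, $a$ and $b$ are real, and we normalize once more. ∎

The main work lies in the following result.

**Proposition.** *Let $\varphi$ be admissible, with $0<m\le|\varphi|\le M$. Suppose that $\omega:\mathbb H\to\Delta$ is analytic and that $g=\varphi\circ\omega$ satisfies $\int_{-1}^1g\,dz=0$. Then $F_{\sigma_0}(\alpha)=F_{\sigma_0}(\beta)$ for some $|\sigma_0|=1$ and some distinct $\alpha,\beta\in\partial\Delta\setminus\{\bar\sigma_0\}$.*

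### 2.2. Deduction of Theorem A and its corollary.

Let $\varphi$ satisfy the hypothesis of Theorem A. It has no zeros. Put $\varphi_r(w)=\varphi(rw)$, and let $r_*$ be the supremum of the $r\in[0,1]$ for which $\varphi_r$ is admissible. By Hurwitz's theorem $\varphi_{r_*}$ is admissible.

Suppose that $r_*<1$, and take $r_j\downarrow r_*$ with $r_*<r_j<1$. There are nonunivalent $f_j$ on $\mathbb H$ with $f_j'=\varphi(r_j\omega_j)$, where $\omega_j(\mathbb H)\subset\Delta$. Lemma 3 gives a nonconstant $g=\varphi_{r_*}\circ\omega$, so that $\omega(\mathbb H)\subset\Delta$, with $\int_{-1}^1g\,dz=0$. The Proposition applies to $\varphi_{r_*}$ and contradicts the second assertion of Lemma 1. Hence $\varphi$ is admissible. Lemma 2, with $T(\mathbb H)=D$, now gives Theorem A.

For the corollary, note that $E(D,R)$ is unchanged when $D$ is moved by a map $z\mapsto az+b$, and that any two points of $\mathbb H$ lie in a disc contained in $\mathbb H$. By the remark after (3), all the stated values of $Q$ belong to $E(D,R)$. Conversely, let $w_0$ not be one of these values. Replacing $\varphi$ by $\varphi-w_0$ replaces $Q$ by $Q-w_0$, so Theorem A applies to $\varphi-w_0$. If $f'(D)\subset R$, then $f'=\varphi\circ\omega$ by lifting. Hence $f(z)-w_0z$ is univalent, and $w_0\notin E(D,R)$. ∎

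### 2.3. A variational inequality.

In the rest of §2 we prove the Proposition. Let $f$ be the primitive of $g$ with $f(-1)=f(1)=0$, and let $\Gamma$ be the upper unit semicircle, directed from $-1$ to $1$. Note that $\varphi$ is nonconstant. Put

$$q(\tau)=\int_\Gamma\frac{g(z)\,dz}{(1+\tau z)^2}.$$

Then $q(0)=0$. Also $q\not\equiv0$, since otherwise all moments of $g$ on $[-1,1]$ would vanish.

A *competitor* is a function $\tilde q$ obtained from $q$ by replacing $\omega$ with any analytic $\tilde\omega:\mathbb H\to\Delta$, and the endpoints with points of $\overline{\mathbb H}$ within $1/2$ of them. Let $\|\cdot\|$ be the supremum norm on $|\tau|\le1/2$. By Lemma 2 and Hurwitz's theorem, a competitor that is not identically zero has no zeros with $\Im\tau<0$.

**Lemma 4.** *After multiplying $\varphi$ by a unimodular constant, we have*

(4) $$\Re\,\tilde q(0)\ge-C\|\tilde q-q\|^2$$

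*for all competitors with $\|\tilde q-q\|$ sufficiently small.*

**Proof.** Write $q(\tau)=v\tau^n+\cdots$ with $v\ne0$. We first show that $n=1$. By the one-quarter theorem, $f(\Delta(1+iy,y))$ contains a disc of radius $my/4$. Hence there is $b\in\Delta(1+iy,y)$ for which $d=f(b)$ has distance at least $my/8$ from the line $\mathbb Rv$, while $|d|\le2My$. Moving the right endpoint to $b$ gives the competitor
$$\tilde q(\tau)=q(\tau)+d(1+\tau)^{-2}+O(y^2).$$
Along a sequence $y\to0$, the functions $|d|^{-1}\tilde q(|d|^{1/n}\zeta)$ converge locally uniformly to $v\zeta^n+d_0$, with $d_0/v$ not real. For $n\ge2$ this polynomial has a zero with $\Im\zeta<0$, contrary to Hurwitz's theorem.

Now rotate $\varphi$ so that $v=i|v|$. If $\eta=\|\tilde q-q\|$ is small, Rouché's theorem gives a zero $\tau=O(\eta)$ of $\tilde q$, and $\Im\tau\ge0$. Since $0=\tilde q(0)+i|v|\tau+O(\eta^2)$, (4) follows. ∎

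### 2.4. Behavior at the double point.

**Lemma 5.** *The function $g$ has angular limits $g(-1)=iA$ and $g(1)=-iB$, where $A,B>0$. The function $\omega$ has angular limits $\alpha$ at $-1$ and $\beta$ at $1$.*

**Proof.** Moving only the right endpoint, we get from (4) that $\Re f(z)\ge-C|z-1|^2$ near $1$. In a small disc $\Delta(1+ir,r)$ we have $|z-1|^2<2r\Im z$, so $f(z)-2irC(z-1)$ has positive real part there. By the Julia–Carathéodory theorem $g$ has an angular limit $g(1)$. The inequality for $f$ then gives $\Re\{g(1)z\}\ge0$ for all $z\in\mathbb H$, so $g(1)=-iB$ with $B\ge m$. At $-1$ the same argument applies to $-f$.

If $\omega$ had no limit along $\Gamma$ at an endpoint, $\varphi$ would tend to a constant on a sequence of arcs with diameters bounded below. This is excluded by Koebe's theorem. By Lindelöf's theorem the limits are angular. ∎

**Lemma 6.** *We have $|\alpha|=|\beta|=1$ and $\alpha\ne\beta$, and $\varphi$ has the angular limits $iA$ at $\alpha$ and $-iB$ at $\beta$.*

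**Proof.** It is enough to prove that $|\beta|=1$. Reflection in the imaginary axis then gives $|\alpha|=1$, and the rest follows from Lindelöf's theorem.

Suppose that $|\beta|<1$. Composing $\varphi$ and $\omega$ with mutually inverse automorphisms of $\Delta$, we may assume that $\beta=0$. We use the variable $\xi$ given by $z=(1+i\xi)/(1-i\xi)$. Then $\mathbb H$ corresponds to $\Re\xi>0$, the arc $\Gamma$ to the positive axis, and $z=1$ to $\xi=0$. Also $dz=2i(1-i\xi)^{-2}d\xi$.

For small $\delta>0$ let $w_\delta$ be the value of $\omega$ at $\xi=\delta$, so that $w_\delta\to0$. Let $S(u)=(u+w_\delta)/(1+\bar w_\delta u)$ and $u=S^{-1}\circ\omega$. For fixed $|\eta|<1$ define

$$u_1=\frac{\xi+\delta}{\xi-\delta}\,u,\qquad u_2=\frac{\xi}{\xi+2\delta}\,u+\frac{\eta\delta^2}{(\xi+2\delta)^2}.$$

Both take values in $\Delta$. For $u_1$ this follows from Schwarz's lemma, since $u(\delta)=0$ and $u_1\to w_\delta$ as $\xi\downarrow0$. For $u_2$ it follows from $|\xi/(\xi+2\delta)|\le1-2\delta^2/|\xi+2\delta|^2$. Let $g_j=\varphi\circ S\circ u_j$, and let $q_j$ be the corresponding competitors with endpoints $\pm1$.

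For real $\xi\ge2\delta$,
$$|u_j-u|\le4\delta/\xi,\qquad|u_1+u_2-2u|\le13\,\delta^2/\xi^2.$$
Moreover $1-|u(\xi)|\ge c/(1+\xi)$ for all $\xi>0$, uniformly for small $\delta$. For $\xi\le1$ this holds because $\beta=0$, and for $\xi\ge1$ it follows from the Schwarz–Pick lemma. Put $s=\delta(1+\xi)/\xi$. Cauchy's estimates for the bounded function $\varphi\circ S$ give, on the positive axis,
$$|g_j-g|\le C\min(1,s),\qquad|g_1+g_2-2g|\le C\min(1,s^2).$$
The first bound shows that $\|q_j-q\|=O(\delta\log(1/\delta))$. So by (4),

(5) $$\liminf_{\delta\to0}\delta^{-1}\Re\{q_1(0)+q_2(0)\}\ge0.$$

On the other hand,
$$q_1(0)+q_2(0)=-2i\int_0^\infty(g_1+g_2-2g)\frac{d\xi}{(1-i\xi)^2}.$$
The range $\xi\ge1$ contributes $O(\delta^2)$. In the remaining range put $\xi=\delta x$. For fixed $x\ne1$ we have $u\to0$, $u_1\to0$ and $u_2\to\eta/(x+2)^2$. The second bound permits dominated convergence, and so
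$$\delta^{-1}(q_1(0)+q_2(0))\to-2i\Phi(\eta),\qquad\Phi(\eta)=\int_0^\infty\Big[\varphi\Big(\frac{\eta}{(x+2)^2}\Big)-\varphi(0)\Big]dx.$$
By (5), $\Im\Phi\ge0$ in $\Delta$. But $\Phi(0)=0$, and $\Phi$ is nonconstant because its Taylor coefficients of positive order are positive multiples of those of $\varphi$. This contradicts the open mapping theorem. ∎

### 2.5. A positive measure.

For $P$ analytic on $\overline{\mathbb H}\cup\{\infty\}$ let

$$J(P)=g(1)P(1)-g(-1)P(-1)-\int_\Gamma gP'\,dz.$$

Also let $L(t)=\int_\Gamma g(z)(t-z)^{-2}dz$, and put $\kappa=-\Re L$ on $\mathbb R\setminus\{\pm1\}$.

**Lemma 7.** *There is a finite positive measure $\nu$ on $\mathbb R\cup\{\infty\}$ such that $\Re J(P)=\int\Im P\,d\nu$ for all such $P$. On $\mathbb R\setminus\{\pm1\}$ it has density $\kappa/\pi$. In particular $\kappa\ge0$.*

**Proof.** Suppose that $\Im P>0$ on $\overline{\mathbb H}\cup\{\infty\}$, and take $\tilde\omega(z)=\omega(z+\epsilon P(z))$ with $\epsilon>0$. Since $|g(z+\epsilon P(z))-g(z)|\le C\min(1,\epsilon/\Im z)$, we have $\|\tilde q-q\|=O(\epsilon\log(1/\epsilon))$. By Lemma 5,
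$$\tilde q(0)=f(1+\epsilon P(1))-f(-1+\epsilon P(-1))-\epsilon\int_\Gamma g(z+\epsilon P)P'\,dz=\epsilon J(P)+o(\epsilon).$$
Thus (4) gives $\Re J(P)\ge0$. By adding small imaginary constants we get the same conclusion whenever $\Im P\ge0$. The functions $\Im P$ include the constants and are dense in $C(\mathbb R\cup\{\infty\})$, so the Riesz representation theorem provides $\nu$.

Now take $P(z)=1/(t-z)$ with $t=x-iy$, $y>0$. Then $\Im P$ is $\pi$ times the Poisson kernel on $\mathbb R$. Since $g(\pm1)$ are imaginary, $\Re J(P)\to\kappa(x)$ as $y\to0$, locally uniformly for $x\ne\pm1$. This identifies the density. ∎

We apply this to $P=p_\sigma\circ\omega$. Write $Q(\sigma)=Q(\alpha,\beta,\sigma)$, where the integral defining $F_\sigma[\alpha,\beta]$ is taken along the chord, and put

(6) $$N(\sigma)=-iA\,p_\sigma(\alpha)-iB\,p_\sigma(\beta)-\big(p_\sigma(\beta)-p_\sigma(\alpha)\big)Q(\sigma).$$

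**Lemma 8.** *For $|\sigma|<1$,*

(7) $$\Re N(\sigma)\ge\frac1\pi\int_{\mathbb R}\Im p_\sigma(\omega(x))\,\kappa(x)\,dx\ge0.$$

**Proof.** Let $P=p_\sigma\circ\omega$ and $k(z)=(z+i\delta)/(1-i\delta z)$, with $\delta>0$ small. The map $k$ takes $\overline{\mathbb H}\cup\{\infty\}$ into $\mathbb H$, and $\Gamma$ into itself. For real $x$, $k(x)\to x$ nontangentially as $\delta\to0$. By Lemma 7 and Fatou's lemma it suffices to show that $J(P\circ k)\to N(\sigma)$.

The endpoint terms of $J(P\circ k)$ tend to the first two terms of (6). Since $F_\sigma$ is continuous on $\overline\Delta$,
$$\int_\Gamma(g\circ k)\,d(P\circ k)=2i\sigma\,F_\sigma\circ\omega\circ k\,\Big|_{-1}^{1}\ \to\ 2i\sigma\big(F_\sigma(\beta)-F_\sigma(\alpha)\big),$$
and by (3) this limit is $(p_\sigma(\beta)-p_\sigma(\alpha))Q(\sigma)$.

It remains to replace $g\circ k$ by $g$. On $\Gamma$, with $y=\Im z$, we have $|k'|\le C$ and $|k(z)-z|\le C\delta$, and $\Im k(z)$ is comparable to $y+\delta$. Since $P$ has angular limits at $\pm1$, Cauchy's estimate gives $y|P'(z)|\to0$ at the ends of $\Gamma$. So the error is at most
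$$C\int_\Gamma\min\Big(1,\frac\delta y\Big)\frac{h(y+\delta)}{y+\delta}\,|dz|,$$
where $h$ is bounded and $h(0+)=0$. The part with $y\ge1/2$ is $O(\delta)$. The rest tends to $0$ by the substitution $y=\delta x$ and dominated convergence. ∎

### 2.6. The winding number.

With $w_t=\alpha+t(\beta-\alpha)$ we have

$$Q(\sigma)=\int_0^1\varphi(w_t)\frac{(1-\sigma\alpha)(1-\sigma\beta)}{(1-\sigma w_t)^2}\,dt.$$

This function is analytic at each point of $\overline\Delta\setminus\{\bar\alpha,\bar\beta\}$. The kernel has integral 1. For $t\le1/2$ we have $|1-\sigma w_t|\ge c(t+|1-\sigma\alpha|)$. So as $\sigma\to\bar\alpha$ in $\overline\Delta$, the kernel stays bounded in $L^1$ and concentrates at $t=0$. The situation at $\bar\beta$ is the same. By Lemma 6, $Q$ is therefore continuous on $\overline\Delta$, with
$$Q(\bar\alpha)=iA,\qquad Q(\bar\beta)=-iB.$$
By Lemma 1 (with $\rho=1$) and Hurwitz's theorem, $Q$ has no zeros in $\Delta$.

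For $|\sigma|=1$, $\sigma\neq\bar\alpha,\bar\beta$, the numbers $p_\sigma(\alpha)$ and $p_\sigma(\beta)$ are real, so (6) and (7) give
$$\big(p_\sigma(\beta)-p_\sigma(\alpha)\big)\,\Re Q(\sigma)\le0.$$
By (3), the first factor has opposite signs on the two arcs of $\partial\Delta\setminus\{\bar\alpha,\bar\beta\}$. Hence $Q$ maps one arc into the closed right half-plane and the other into the closed left half-plane, and each image joins $iA$ to $-iB$.

If $Q$ had no zero on $\partial\Delta$, its winding number about $0$ would be $\pm1$. This is impossible for a function without zeros in $\overline\Delta$. So $Q(\sigma_0)=0$ for some $\sigma_0\in\partial\Delta\setminus\{\bar\alpha,\bar\beta\}$. This proves the Proposition, and with it Theorem A. ∎

## 3. Proof of Theorem B.

**Lemma 9.** *Under the hypotheses of the Proposition, $\omega(\mathbb H)=\Delta$.*

**Proof.** Let $I$ be either of the two arcs into which $\pm1$ divide $\mathbb R\cup\{\infty\}$, and let $I'$ be the other. The function $\kappa$ is real analytic on $I$, including at $\infty$. We claim that it does not vanish identically there. Deforming $\Gamma$ onto $I'$ gives

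(8) $$L(t)=\pm\int_{I'}\frac{g(x)\,dx}{(t-x)^2},\qquad t\in I.$$

If $\kappa\equiv0$ on $I$, uniqueness for the Cauchy transform gives $\Re g=0$ almost everywhere on $I'$. Then $g$ extends by reflection to a bounded analytic function on the complement of $\overline I$ in the sphere. Since $|g|\ge m$, $\Im g$ has constant sign on $I'$. But by Lindelöf's theorem, applied in this slit domain, $g$ tends to $iA$ and $-iB$ at the two ends of $I'$. This contradiction proves the claim.

Since $Q(\sigma_0)=0$, we have $\Re N(r\sigma_0)\to0$ as $r\uparrow1$. The measures $\Im p_{r\sigma_0}(\omega(x))\,dx$ converge vaguely on $\mathbb R$ to the Herglotz measure $\nu_0$ of $\Im(p_{\sigma_0}\circ\omega)$. By (7), $\nu_0$ is carried by $\pm1$ and the zeros of $\kappa$, and these zeros can accumulate only at $\pm1$. Hence $p_{\sigma_0}\circ\omega$ continues meromorphically across both arcs and is real on them. It follows that $|\omega|\to1$ at every point of these arcs.

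Suppose that $\omega$ omits $w_0\in\Delta$. The positive harmonic function $\log|(1-\bar w_0\omega)/(\omega-w_0)|$ then vanishes on both arcs, so it is a nonnegative combination of the Poisson kernels at $\pm1$. By Lemma 6 it tends to $0$ at both ends of $\Gamma$. It therefore vanishes identically, which is absurd. ∎

We now prove the theorem. Assume (b). Lemma 3 and Hurwitz's theorem give $g$ with $g(\mathbb H)\subset R$ and $\int_{-1}^1g\,dz=0$, and the Proposition gives (c). Conversely, (c) implies (b) by the corollary and continuity.

Assume (b) again, and suppose that (a) fails. A larger domain of univalence contains a boundary point of $R$. So for some small disc $U$ about this point, $R'=R\cup U$ is a domain of univalence bounded away from $0$ and $\infty$. Lift the same $g$ through the covering map of $R'$. Lemma 9 gives $g(\mathbb H)=R'$, which contradicts $g(\mathbb H)\subset R$.

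Assume (a). Choose a nonisolated point $w_0$ of $\partial R$, and nonunivalent $f_j$ with $f_j'(\mathbb H)\subset R\cup\Delta(w_0,1/j)$. By Hurwitz's theorem the limit $g$ from Lemma 3 maps into $R\cup\{w_0\}$. Since $g(\mathbb H)$ is open, it lies in $R$. Thus $0\in\overline{E(R)}$, and (b) holds.

Finally, if $R$ is weakly sharp, the same argument gives a $g$ whose range is an open subset of $\overline R$. When $R$ is the interior of $\overline R$ this yields (b). Conversely, if $f'(\mathbb H)\subset R$ and $w=f[a,b]$, then $f(z)-wz$ is nonunivalent and its derivative stays within $|w|$ of $R$. So (b) implies weak sharpness. ∎

## 4. Proof of Theorem C.

Take $M=1$ and $R=R(m,1)$, where $m=e^{-\pi\lambda}$. The set $E(R)$ is rotation invariant and satisfies $R\subset E(R)\subset\Delta$. By the corollary it is open and connected. The mean of $z^{i\lambda}$ over $[-1,0]$ has modulus $m/\sqrt{1+\lambda^2}<m$. So either $E(R)=\Delta$, or $E(R)=R(\mu,1)$ with $0\le\mu<m$. We assume the latter and compute $\mu$.

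Theorem B applies to $R-\mu$. It gives a covering map $G:\mathbb H\to R$ such that $g=G-\mu$ satisfies $\int_{-1}^1g\,dz=0$. Write $G=e^{i\lambda\zeta}$, where $\zeta$ maps $\mathbb H$ conformally onto the strip $0<\Im\zeta<\pi$.

No rotation is needed in Lemma 4. If $\mu=0$, it can be absorbed into $G$. If $\mu>0$, the mean of $G$ from $-1$ to $1+z$ is $\mu+g(1)z/2+o(z)$ as $z\to0$ nontangentially. This has modulus greater than $\mu$, which forces $g(1)$ to be negative imaginary. Thus
$$G(-1)=\mu+iA,\qquad G(1)=\mu-iB.$$
Since $e^{i\lambda\zeta}$ has no limit at the ends of the strip, $\zeta(\pm1)$ are finite and $g$ is analytic at $\pm1$.

*The endpoints.* Lemma 7 with $P=1/(t-z)$ gives $\Re\int_\Gamma g'(z)(t-z)^{-1}dz\ge0$ for $\Im t<0$. At $t=\pm1-iy$ the integral is $\pm g'(\pm1)\log(1/y)+O(1)$. Therefore
$$\lambda B\zeta'(1)=\Re g'(1)\ge0,\qquad-\lambda A\zeta'(-1)=\Re g'(-1)\le0.$$
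As $\zeta'$ is negative at points corresponding to the upper edge of the strip, $\zeta(\pm1)$ are real. Consequently $G(\mp1)=e^{\pm i\theta}$, where $\cos\theta=\mu$ and $0<\theta\le\pi/2$.

The curve $f(\Gamma)$ is a Jordan curve with continuous tangent direction, since its initial and final tangents are $ig(-1)=-A$ and $-ig(1)=-B$. On its left lies the image of the part of $\mathbb H$ outside $\Gamma$, which is unbounded by the one-quarter theorem. So its tangent turns through $-2\pi$. The tangent of $\Gamma$ turns through $-\pi$, and hence $\arg g$ changes by $-\pi$ along $\Gamma$.

Now $\arg g=\lambda\Re\zeta+\arg(1-\mu/G)$, and the last term lies in $(-\pi/2,\pi/2)$. Hence $\lambda(\zeta(1)-\zeta(-1))$ lies in $(-2\pi,0)$, and so it equals $-2\theta$. After adding a period to $\zeta$ we have $\zeta(\mp1)=\pm\theta/\lambda$. Since $\zeta$ preserves cyclic order, $s=\zeta(\infty)$ lies between these two numbers.

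*The equation.* The differential $dz$ is a constant multiple of $\sinh^{-2}((\zeta-s)/2)\,d\zeta$. With $a=\theta/\lambda+s$ and $b=\theta/\lambda-s$, the relation $\int_{-1}^1g\,dz=0$ becomes

(9) $$\int_{-a}^{b}\frac{e^{i\lambda x}-\mu e^{-i\lambda s}}{\sinh^2(x/2)}\,dx=0,$$

where the path passes above $0$. The residue at $0$ is $4i\lambda$, and it contributes the real number $4\pi\lambda$. The imaginary part of (9) is
$$\int_a^b\frac{\sin\lambda x}{\sinh^2(x/2)}\,dx-2\mu\Big(\coth\frac a2+\coth\frac b2\Big)\sin\lambda s=0.$$
Here $\lambda a$ and $\lambda b$ lie in $(0,\pi)$. If $s>0$, the first term is negative and the second is nonpositive. If $s<0$, both signs are reversed. So $s=0$. As $\cos\lambda b=\mu$, integration by parts turns the real part of (9) into
$$4\pi\lambda-4\lambda\int_0^{\theta/\lambda}\coth(x/2)\sin\lambda x\,dx=0,$$
which is (2).

We have shown that if $R$ is a domain of univalence, then $\lambda\le\lambda_0$ and $\mu=\cos\theta$. In particular $\mu=0$ only if $\lambda=\lambda_0$. Let $\lambda_*$ be the infimum of the $\lambda$ for which $R$ is not a domain of univalence. Apply Lemma 3 to nonunivalent functions belonging to values $\lambda_j\downarrow\lambda_*$. The limit $g$ is nonconstant, so $\lambda_*>0$, and $0\in\overline{E(R)}$ for $\lambda=\lambda_*$. The annulus for $\lambda_*$ is a domain of univalence, as one sees by applying Hurwitz's theorem to the primitives of $(f')^t$ as $t\uparrow1$. So $\mu=0$ at $\lambda_*$, and $\lambda_*=\lambda_0$. ∎

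## 5. Application to the Becker Criterion.

The function $z=i(1+w+\log w)$ maps $\mathbb C\setminus(-\infty,0]$ conformally onto the plane slit vertically downward from $\pi$ and from $-\pi$. Let $w(z)$ be its inverse. Up to normalization, $f_1=iw$ is the extremal function of [BP] on $\mathbb H$, and $R_B=g(\mathbb H)$, where $g=f_1'=w/(1+w)$. This is a domain of univalence [G6, §4]. It is unbounded, so Theorem B does not apply.

We use the following facts, which are immediate from the formula. The function $g$ is analytic on $\overline{\mathbb H}\setminus\{\pm\pi\}$, tends to $1$ at $\infty$, and grows like $|z\mp\pi|^{-1/2}$ at $\pm\pi$. On $\mathbb R$ we have $|w|^2e^{2+2\Re w}=1$. Finally $f_1(\pi)=f_1(-\pi)$, which gives weak sharpness as at the end of §3.

**Proof of Theorem D.** Let $R'$ be a domain properly containing $R_B$. It contains a boundary point of $R_B$, and hence $g(x_0)$ for some real $x_0\ne\pm\pi$. Let $\Gamma$ now be the upper semicircle from $-\pi$ to $\pi$. Choose a disc $U$ about $x_0$, at positive distance from $\Gamma$, on which $g$ is analytic with $g(U)\subset R'$. Let $L(t)=\int_\Gamma g(z)(t-z)^{-2}dz$.

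The values of $L$ on $U\cap\mathbb R$ do not lie on a line through $0$. Otherwise formula (8), with $\pm\pi$ in place of $\pm1$, would show that $g$ maps an interval into that line. Then $w$ would map the interval into a circle or line through $0$. The real analytic function $|w|^2e^{2+2\Re w}-1$ would vanish on all of this circle or line, although it equals $-1$ at $0$.

We can therefore choose smooth real functions $\psi_1,\psi_2$, compactly supported in $U\cap\mathbb R$, for which the numbers $v_j=\int\psi_jL\,dt$ are linearly independent over $\mathbb R$. Put
$$P_j(z)=\int\frac{\psi_j(t)\,dt}{t-z},\qquad k_\epsilon=z+\epsilon_1P_1+\epsilon_2P_2\quad(\epsilon\in\mathbb R^2).$$
The $P_j$ are bounded in $\mathbb H$, and $|\Im P_j(z)|\le C\,\Im z$ outside a compact subset of $U$. So for small $\epsilon$ we have $k_\epsilon(\mathbb H)\subset\mathbb H\cup U$, and a primitive $f_\epsilon$ of $g\circ k_\epsilon$ satisfies $f_\epsilon'(\mathbb H)\subset R'$.

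Near $\Gamma$ the map $k_\epsilon$ has an analytic inverse, which takes $\Gamma\cap\mathbb H$ into $\mathbb H$, and
$$\int_\Gamma g\,d(k_\epsilon^{-1})=-\epsilon_1v_1-\epsilon_2v_2+O(|\epsilon|^2).$$
On a small circle $|\epsilon|=r$ this function of $\epsilon$ has nonzero winding number about $0$. The same remains true when $\Gamma$ is slightly shortened at both ends, so the shortened integral vanishes for some $|\epsilon|<r$. But it is the difference of the values of $f_\epsilon$ at two distinct points of $\mathbb H$. Hence $R'$ is not a domain of univalence. ∎
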